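\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\wB{\widetilde{\mathcal{B}}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\fN{\mathfrak{N}}
\def\fn{\mathfrak{n}}
\def\one{\mathbf{1}}
\def\DF{\mathrm{DF}}

\begin{document}
\title[The Continuous Edgeworth Expansion]{A Short Proof of the Continuous Edgeworth Expansion for Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second-order accuracy of the bootstrap for dynamical systems rests on an Edgeworth expansion, due to Fernando and Zou, that is uniform under perturbations of the map, the observable and the initial distribution. We give a short proof that uses no spectral perturbation theory. The leading eigenfunction of the twisted transfer operator is replaced by a cubic polynomial in the frequency, and the errors are summed in $L^1$. The only result quoted in the proof is Esseen's smoothing inequality. The original non-arithmeticity hypothesis needs two amendments, and we show by examples that neither can be omitted.
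\end{abstract}
\keywords{continuous Edgeworth expansions, transfer operators, Poisson equation, the bootstrap}
\subjclass[2020]{37A50, 60F05, 62F40}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Esseen \cite{Es}, Edgeworth expansions have been the standard way to describe the error in the central limit theorem. They also explain why the bootstrap \cite{Ef} can be more accurate than the Gaussian approximation \cite{Ha}. For this purpose the expansion must be uniform in the model, because the bootstrap samples from an estimated model that changes with the sample size. Such \emph{continuous} expansions were obtained for Markov chains in \cite{DM}.

Fernando and Zou \cite{FZ} developed the bootstrap for data generated by
\[
X_k=g(X_{k-1}),\qquad X_0\sim\mu,
\]
where $g$ is a chaotic map. Their key theorem \cite[Section 4.2]{FZ} is a first-order Edgeworth expansion for $\sum_{k<n}h(X_k)$ whose error remains $o(n^{-1/2})$ when $g$, $h$ and $\mu$ vary with $n$.

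Its proof follows the spectral method \cite{Na,GH,FL}, in the form given in \cite{HP,FP}. The leading eigenvalue and eigenprojection of the twisted transfer operator are constructed with the Keller--Liverani theorem \cite{KL}. Contour integrals of the resolvent are then differentiated three times along a chain of nine Banach spaces, and the derivatives are shown to depend continuously on the map. The uniform results for Markov chains in \cite{HLP,Fe} also rely on \cite{KL}, and the recent work \cite{HW} constructs uniform spectral data from complex cones. The non-spectral approach of \cite{JWZ} concerns functionals of independent sequences.

In this paper, we prove the expansion without constructing any perturbed eigenvalue. First, a scalar recursion shows that the spectral gap survives weak perturbations. This is a version of the argument of Galatolo, Nisoli and Saussol \cite{GNS}.

Second, we truncate the formal perturbation series \cite{Ka} for the eigenfunction at degree three. Its coefficients solve Poisson equations, as in the method of perturbed test functions \cite{PSV}; see also \cite{KM} for the Poisson equation in Edgeworth expansions. Twisted transfer operators contract $L^1$, so the truncation errors simply add up. This gives the characteristic function at frequency $s$ with error $O(s^2+ns^4)$.

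Finally, we use this crude estimate twice. It gives the expansion for $|s|\le n^{-2/5}$. Applied to blocks of length of order $s^{-2}$, it also gives the Gaussian decay needed at the other small frequencies. The conclusion follows by Esseen's method.

The hypotheses printed in \cite{FZ} need correction, and we prove the corrected theorem. Their non-degeneracy assumption contradicts the others (Remark \ref{rem:E}), so we discard it and prove non-degeneracy instead. What remains is not sufficient. Non-arithmeticity must be required on a space that contains the initial densities, and the Doeblin--Fortet inequality must be required at non-zero frequencies too. Section \ref{sec:ex} shows that the theorem is false without either amendment. Both are automatic when a single Banach space is used, and both are among the properties verified for expanding maps in \cite[Sections 5.1 and 5.2]{FZ}. Our other hypotheses follow from those of \cite{FZ}, and the conclusion is the same.

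Part \ref{part:1} is devoted to the expansion. Section \ref{sec:asm} contains the assumptions and the approximate eigenfunction, Section \ref{sec:exp} proves the main result, Theorem \ref{thm:main}, and Section \ref{sec:ex} gives the two counterexamples. Part \ref{part:2} deduces the accuracy of the bootstrap.

\section{Notation and Preliminaries}

Let $m$ be a Borel probability measure on a metric space $X$, and write $L^p=L^p(m)$ and $m(\psi)=\int\psi\,dm$. The parameter $\theta$ ranges over a subset of $\R$ containing $0$. For each $\theta$ we have a non-singular map $g_\theta:X\to X$ and a real observable $h_\theta$. For a probability measure $\mu$ with density $\rho_\mu$, put
\begin{equation}\label{eq:moments}
S_{\theta,n}=\sum_{k=0}^{n-1}h_\theta\circ g_\theta^k,\qquad
A_\theta=\lim_{n\to\infty}\frac{\E_\mu S_{\theta,n}}n,\qquad
\sigma_\theta^2=\lim_{n\to\infty}\frac{\E_\mu \bar S_{\theta,n}^{\,2}}n,
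\end{equation}
where $\bar S_{\theta,n}=S_{\theta,n}-nA_\theta$. Corollary \ref{cor:var} will show that the limits exist and do not depend on $\mu$.

The transfer operator $\cL_\theta$ is defined on $L^1$ by $m(\varphi\,\cL_\theta\psi)=m(\psi\cdot\varphi\circ g_\theta)$ for $\varphi\in L^\infty$. It is positive and preserves integrals. The twisted operators $\cL_{\theta,is}\psi=\cL_\theta(e^{ish_\theta}\psi)$, $s\in\R$, satisfy
\[
\|\cL_{\theta,is}\psi\|_{L^1}\le\|\psi\|_{L^1},\qquad
\E_\mu e^{isS_{\theta,n}}=m(\cL_{\theta,is}^n\rho_\mu).
\]
Multiplication by $h_\theta$ is denoted by $H_\theta$, the operator norm from $\cB$ to $\cB'$ by $\|\cdot\|_{\cB,\cB'}$, and a continuous embedding by $\hookrightarrow$. An operator has a \emph{spectral gap} if its powers converge in norm to a rank-one projection. The constants implied by $O(\cdot)$ and $\lesssim$ do not depend on $\theta,s,n,\mu$ or the function being estimated.

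Let $\fN$ and $\fn$ be the standard Gaussian distribution function and density, and write $\widehat F(t)=\int e^{itx}\,dF(x)$. We use Esseen's inequality \cite[Chapter V, Theorem 2]{Pe}. If $F$ is a distribution function and $G$ is differentiable and of bounded variation, with $G(-\infty)=0$ and $G(\infty)=1$, then
\begin{equation}\label{eq:esseen}
\sup_x|F(x)-G(x)|\le\int_{-\tau}^{\tau}\frac{|\widehat F(t)-\widehat G(t)|}{|t|}\,dt+\frac{C_0\sup|G'|}{\tau}
\qquad(\tau>0),
\end{equation}
where $C_0$ is an absolute constant.

\part{Continuous Edgeworth Expansions}\label{part:1}

\section{Spectral Assumptions}\label{sec:asm}

Fix Banach spaces
\[
\one\in\cB_0\hookrightarrow\cB_1\hookrightarrow\cB_2\hookrightarrow\cB_3\hookrightarrow\wB\hookrightarrow\cB_4:=L^1,
\qquad \cB_0\hookrightarrow\cC\hookrightarrow\cB_2,
\]
and write $\|\cdot\|_j$ for the norm of $\cB_j$. Let $\Omega$ be a set of probability measures with $\sup_{\mu\in\Omega}\|\rho_\mu\|_\cC<\infty$. We may assume that $m\in\Omega$.

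We say that the Doeblin--Fortet inequality $\DF(\cB,s)$ holds if there are $c,C>0$ and $\kappa\in(0,1)$ such that, for all $(\theta,t)$ in a neighbourhood of $(0,s)$,
\[
\|\cL_{\theta,it}^n\psi\|_\cB\le c\kappa^n\|\psi\|_\cB+C^n\|\psi\|_{\wB}\qquad(\psi\in\cB,\ n\ge1).
\]

\begin{asm}\label{a1}
For each $s\in\R$, the operator $\cL_{0,is}$ is bounded on $\wB$, and $\|\cL_{\theta,it}-\cL_{0,is}\|_{\cB_3,\wB}\to0$ as $(\theta,t)\to(0,s)$.
\end{asm}

\begin{asm}\label{a2}
$\DF(\cB_j,0)$ holds for $0\le j\le3$, and $\cL_0$ has a spectral gap on $\cB_3$.
\end{asm}

\begin{asm}\label{a3}
For $0\le j\le3$, the operator $H_0$ is bounded from $\cB_j$ to $\cB_{j+1}$, and $\|H_\theta-H_0\|_{\cB_j,\cB_{j+1}}\to0$ as $\theta\to0$.
\end{asm}

\begin{asm}\label{a4}
For each $s\ne0$: (1) $\|\cL_{0,is}^n\|_{\cC,\wB}\to0$ as $n\to\infty$, and (2) $\DF(\cC,s)$ holds.
\end{asm}

\begin{rem}[Comparison with the original hypotheses]\label{rem:compare}
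In \cite[Section 3]{FZ} there is a chain
\[
\one\in\cX_0\hookrightarrow\cX_0^{(+)}\hookrightarrow\cX_1\hookrightarrow\cdots\hookrightarrow\cX_2^{(+)}\hookrightarrow\cX_3\hookrightarrow\cX_3^{(+)}\hookrightarrow\wB\hookrightarrow L^{p_0},\qquad p_0\ge1,
\]
and $\cC$ is a member of it that precedes $\cX_3$. We label the five assumptions made there in order of appearance.
\begin{itemize}
\item[(A)] $\cL_{\theta,is}$ is bounded on $\cX_0$ and on $\wB$, and is continuous in $(\theta,s)$ for $\|\cdot\|_{\cX_0,\wB}$. Either $\cX_0=\wB$ or $\DF(\cX_0,0)$ holds.
\item[(B)] $\cL_{\theta,is}$ is bounded on each $\cX_a$ and $\cX_a^{(+)}$, and is $C^j$ in $s$ near $0$ as an operator from $\cX_a^{(+)}$ to $\cX_{a+j}$, $a+j\le3$. Either $\cX_0=\cX_3^{(+)}$, or $\cL_{\theta,is}:\cX_a\to\cX_a^{(+)}$ is continuous in $(\theta,s)$ and $\DF(\cdot,0)$ holds on all these spaces.
\item[(C)] $\cL_0$ has a spectral gap on all these spaces, and $1$ is an eigenvalue of $\cL_\theta$ on $\cX_0$. For $s\neq0$, the spectral radius of $\cL_{\theta,is}$ is less than $1$ on one of these spaces.
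\item[(D)] $H_\theta$ is bounded, and converges to $H_0$ in norm, across each link from $\cX_0$ to $\cX_3^{(+)}$.
\item[(E)] $h_0$ is not cohomologous to a constant in $L^2$, and $(S_{0,n})_n$ has a weakly convergent subsequence in $L^2$.
\end{itemize}
Take $(\cB_0,\cB_1,\cB_2,\cB_3)=(\cX_0,\cX_0^{(+)},\cX_2^{(+)},\cX_3)$. Then (A) and (B) give Assumption \ref{a1}, (A)--(C) give Assumption \ref{a2}, and (D) gives Assumption \ref{a3}. Here we use that, when $\cX_0=\wB$, norm continuity makes $\DF(\cX_0,s)$ automatic for every $s$.

Assumption \ref{a4}(1) follows from (C) if the space in (C) contains $\cC$. This is our first amendment. Assumption \ref{a4}(2) is the second; it is also part of Condition $(\widehat K)$ in \cite[Section 5]{HP}. We do not need (E) or the differentiability in (B).
\end{rem}

Assumptions \ref{a1}--\ref{a3} are in force from now on. Assumption \ref{a4} will be mentioned where it is used.

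\subsection{Uniform contraction of transfer operators}

\begin{lem}\label{lem:stab}
Let $\cB\hookrightarrow\cB_3$ satisfy $\DF(\cB,s)$, and let $V$ be a subspace of $\cB$ with $\|\cL_{0,is}^n\|_{V,\wB}\to0$. For every $\varepsilon>0$ there is $N\geq1$ such that $\|\cL_{\theta,it}^N\|_{V,\cB}\le\varepsilon$ for all $(\theta,t)$ near $(0,s)$.
\end{lem}

\begin{proof}
Write $T=\cL_{\theta,it}$ and $T_0=\cL_{0,is}$, and let $(\theta,t)\to(0,s)$. By $\DF(\cB,s)$, the operators $T$ are uniformly bounded on $\cB$. Hence, for each fixed $n$, Assumption \ref{a1} gives
\[
\|T^n-T_0^n\|_{\cB,\wB}\le\sum_{k<n}\|T_0^{n-1-k}(T-T_0)T^k\|_{\cB,\wB}\to0.
\]
Fix $\ell$ with $c\kappa^\ell\le\frac12$, and let $a_q=\limsup\|T^{q\ell}\|_{V,\cB}<\infty$. Applying $\DF(\cB,s)$ to $T^{q\ell}\psi$ gives
$a_{q+1}\le\frac12a_q+C^\ell\|T_0^{q\ell}\|_{V,\wB}$. So $a_q\to0$.
\end{proof}

\begin{lem}\label{lem:gap}
There are $\delta,r\in(0,1)$ such that, for $|\theta|,|s|\le\delta$, $0\le j\le3$ and $\psi\in\cB_j$,
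\begin{equation}\label{eq:gap}
\|\cL_{\theta,is}^n\psi\|_j\lesssim r^n\|\psi\|_j+\max_{0\le k\le n}|m(\cL_{\theta,is}^k\psi)|.
\end{equation}
In particular, $\|\cL_{\theta,is}^n\psi\|_j\lesssim\|\psi\|_j$, and $\|\cL_\theta^n\psi\|_j\lesssim r^n\|\psi\|_j$ if $m(\psi)=0$.
\end{lem}

\begin{proof}
Since $\cL_0$ preserves integrals, the kernel of the rank-one projection $\lim\cL_0^n$ is $\cB_3\cap\ker m$. So Lemma \ref{lem:stab} applies at $s=0$ to $V=\cB_j\cap\ker m$. Write $\psi=(\psi-m(\psi)\one)+m(\psi)\one$ and take $\varepsilon$ small. We obtain $N$ and $D$ such that, for small $\theta$ and $s$,
\[
\|\cL_{\theta,is}^N\psi\|_j\le\tfrac12\|\psi\|_j+D|m(\psi)|.
\]
Iteration gives \eqref{eq:gap} with $r=2^{-1/N}$, and we take the largest of the four values of $r$. The last two claims hold because $\cL_{\theta,is}$ contracts $L^1$ and $\cL_\theta$ preserves integrals.
\end{proof}

\subsection{Asymptotic moments and an approximate eigenfunction}

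Reduce $\delta$ so that the operators $H_\theta:\cB_j\to\cB_{j+1}$ are uniformly bounded for $|\theta|\le\delta$. We now consider only such $\theta$, and often omit $\theta$ from the notation. By Lemma \ref{lem:gap}, the operator $R=\sum_{k\ge0}\cL^k$ is uniformly bounded on $\cB_j\cap\ker m$ for $j\le 3$, and it inverts $I-\cL$ there. Define
\[
v_0=\one+R(\cL\one-\one),\qquad A_\theta=m(h_\theta v_0),\qquad\bar h=h_\theta-A_\theta .
\]
Then $\cL v_0=v_0$ and $m(v_0)=1$. For $j=1,2,3$, define successively
\begin{equation}\label{eq:rec}
f_j=\sum_{l=1}^j\frac{\bar h^{\,l}v_{j-l}}{l!},\qquad\lambda_j=m(f_j),\qquad
v_j=R\Big(\cL f_j-\sum_{l=1}^j\lambda_lv_{j-l}\Big).
\end{equation}
By induction, $f_j\in\cB_j$, the argument of $R$ has integral zero, and $v_j\in\cB_j\cap\ker m$. All these quantities are real, and $\lambda_1=0$. Put
\[
\sigma_\theta^2=2\lambda_2,\qquad\gamma_\theta=6\lambda_3,\qquad b_\theta(\mu)=m\big(\bar h\,R(\rho_\mu-v_0)\big).
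\]
We shall check in Corollary \ref{cor:var} that $A_\theta$ and $\sigma_\theta^2$ agree with \eqref{eq:moments}.

\begin{lem}\label{lem:cont}
The quantities $\|v_j\|_j$, $A_\theta$, $\sigma_\theta^2$, $\gamma_\theta$ and $b_\theta(\mu)$ are uniformly bounded. The last four are continuous at $\theta=0$, uniformly in $\mu\in\Omega$.
\end{lem}

\begin{proof}
Call a family $(\psi_\theta)$, which may also depend on $\mu$, \emph{$j$-stable} if it is bounded in $\cB_j$ and $\|\psi_\theta-\psi_0\|_{L^1}\to0$ uniformly in $\mu$. We have
\begin{align*}
\cL_\theta\psi_\theta-\cL_0\psi_0&=(\cL_\theta-\cL_0)\psi_0+\cL_\theta(\psi_\theta-\psi_0),\\
h_\theta\psi_\theta-h_0\psi_0&=(h_\theta-h_0)\psi_\theta+h_0(\psi_\theta-\psi_0).
\end{align*}
By the first identity, $\cL_\theta$ preserves $j$-stability for $j\le3$. So does $R$, on functions of integral zero, because its series converges uniformly. By the Cauchy--Schwarz inequality,
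\[
\|h_0\varphi\|_{L^1}^2\le\|\varphi\|_{L^1}\|h_0^2\varphi\|_{L^1}\lesssim\|\varphi\|_{L^1}\|\varphi\|_2 .
\]
So the second identity shows that $H_\theta$ takes $j$-stable families to $(j+1)$-stable ones for $j\le2$. Now $\one$ is $0$-stable and $\rho_\mu$ is $2$-stable. Following the definitions in order, we find that $v_j$ and $f_j$ are $j$-stable, $h_\theta v_0$ is $1$-stable, and $\bar hR(\rho_\mu-v_0)$ is $3$-stable. Integrals of stable families are bounded and converge.
\end{proof}

For $|s|\le1$, write $z=is$ and
\[
T\psi=\cL(e^{z\bar h}\psi)=e^{-isA_\theta}\cL_{\theta,is}\psi,\qquad
v=v_0+zv_1+z^2v_2+z^3v_3,\qquad\lambda=e^{\lambda_2z^2+\lambda_3z^3}.
\]
Note that $m(v)=1$, $\|v\|_3\lesssim1$ and $|\lambda|=e^{-\sigma_\theta^2s^2/2}$.

\begin{lem}\label{lem:eig}
We have $\|Tv-\lambda v\|_{L^1}\lesssim s^4$ and $\sigma_\theta^2\ge0$. In particular, $|\lambda|\le1$.
\end{lem}

\begin{proof}
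In each term $z^je^{z\bar h}v_j$, expand the exponential to order $3-j$. The remainder is at most $s^4|\bar h^{4-j}v_j|$, which is $O(s^4)$ in $L^1$ by Assumption \ref{a3}. Also, $\lambda=1+\sum_{l=1}^3\lambda_lz^l+O(s^4)$, since $\lambda_1=0$. So, up to $O(s^4)$ in $L^1$,
\[
Tv-\lambda v=\sum_{j=1}^3z^j\Big(\cL v_j+\cL f_j-v_j-\sum_{l=1}^j\lambda_lv_{j-l}\Big),
\]
and each bracket vanishes by \eqref{eq:rec}. Since $\|Tv\|_{L^1}\le\|v\|_{L^1}$ and $\|v\|_{L^1}\ge1$, it follows that $|\lambda|\le1+O(s^4)$. Letting $s\to0$ gives $\sigma_\theta^2\ge0$.
\end{proof}

\section{First-order Continuous Edgeworth Expansions}\label{sec:exp}

\subsection{Estimates for characteristic functions}

\begin{lem}\label{lem:char}
For $|s|\le1$, $n\ge1$, $\psi\in\cB_3$ and $\mu\in\Omega$,
\begin{align}
m(T^n\psi)&=\lambda^nm(\psi)+O\big((|s|+ns^4)\|\psi\|_3\big),\label{eq:char1}\\
\E_\mu e^{is\bar S_n}&=\lambda^n(1+is\,\E_\mu\bar S_n)+O(s^2+ns^4),\label{eq:char2}\\
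\E_\mu\bar S_n&=b_\theta(\mu)+O(r^n).\label{eq:mean}
\end{align}
\end{lem}

\begin{proof}
Write $\Phi_n(\psi)=m(T^n\psi)$, so that $|\Phi_n(\psi)|\le\|\psi\|_{L^1}$. The identity $T^n-\lambda^n=\sum_{k<n}\lambda^kT^{n-1-k}(T-\lambda)$ and Lemma \ref{lem:eig} give
\begin{equation}\label{eq:v}
\Phi_n(v)=\lambda^n+O(ns^4).
\end{equation}
Next, let $m(\psi)=0$. Since $(T-\cL)\varphi=T((1-e^{-z\bar h})\varphi)$, telescoping $T^n-\cL^n$ gives
\begin{equation}\label{eq:tel}
\Phi_n(\psi)=\sum_{k<n}\Phi_{n-k}\big((1-e^{-z\bar h})\cL^k\psi\big).
\end{equation}
The $k$th term has modulus at most $|s|\,\|\bar h\cL^k\psi\|_{L^1}\lesssim|s|r^k\|\psi\|_3$. Hence
\begin{equation}\label{eq:zero}
|\Phi_n(\psi)|\lesssim|s|\,\|\psi\|_3\qquad\text{if }m(\psi)=0.
\end{equation}
For general $\psi$, apply \eqref{eq:zero} to $\psi-m(\psi)v$ and use \eqref{eq:v}. This proves \eqref{eq:char1}.

Now put $\varphi_k=\bar h\cL^k(\rho_\mu-v_0)$, so that $\|\varphi_k\|_3\lesssim r^k$. Since $\cL v_0=v_0$ and $m(\bar hv_0)=0$, we have $m(\varphi_k)=\E_\mu(\bar h\circ g^k)$. So $\E_\mu\bar S_n=\sum_{k<n}m(\varphi_k)$, which proves \eqref{eq:mean}.

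Finally, decompose
\[
\rho_\mu=v+(\rho_\mu-v_0)-z(v_1+zv_2+z^2v_3).
\]
The first term is handled by \eqref{eq:v}, and the last contributes $O(s^2)$ by \eqref{eq:zero}. For the middle term, insert $|1-e^{-z\bar h}-z\bar h|\le s^2\bar h^2$ into \eqref{eq:tel}, and then apply \eqref{eq:char1} to $\varphi_k$:
\[
\Phi_n(\rho_\mu-v_0)=z\sum_{k<n}\Phi_{n-k}(\varphi_k)+O(s^2)
=z\sum_{k<n}\lambda^{n-k}m(\varphi_k)+O(s^2+ns^4).
\]
We may replace $\lambda^{n-k}$ by $\lambda^n$, because $|\lambda^{n-k}-\lambda^n|\le k|1-\lambda|\lesssim ks^2$. This proves \eqref{eq:char2}.
\end{proof}

\begin{cor}\label{cor:var}
We have $\E_\mu\bar S_n=O(1)$ and $\E_\mu\bar S_n^{\,2}=n\sigma_\theta^2+O(1)$. So $A_\theta$ and $\sigma_\theta^2$ are the limits in \eqref{eq:moments}. If $m(\cL_{0,is}^n\one)\to0$ for each $s\ne0$, and in particular under Assumption \ref{a4}, then $\sigma_0>0$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:mean}. Fix $n$ and let $s\to0$. Then $2s^{-2}\E_\mu(1-\cos s\bar S_n)\to\E_\mu\bar S_n^{\,2}$, by Fatou's lemma and $0\le1-\cos x\le x^2/2$. So the real part of \eqref{eq:char2} gives the second claim. If $\sigma_0=0$, then $\E_m\bar S_{0,n}^{\,2}$ is bounded. Hence, for small $s\ne0$ and all $n$,
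\[
|m(\cL_{0,is}^n\one)|\ge\E_m\cos(s\bar S_{0,n})\ge1-O(s^2)\ge\tfrac12.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:decay}
Suppose that Assumption \ref{a4} holds. For each $K>0$ there are $\delta_K,c_K,C_K>0$ such that
\[
|\E_\mu e^{isS_{\theta,n}}|\le C_Ke^{-c_Kns^2}\qquad(|\theta|\le\delta_K,\ |s|\le K,\ \mu\in\Omega,\ n\ge1).
\]
\end{lem}

\begin{proof}
Take $\theta$ so small that $\sigma_\theta\ge\sigma_0/2>0$. Let $0<|s|\le\delta$, $M\ge1$ and $N=\lceil M/s^2\rceil$. Apply \eqref{eq:gap} to $T^N\psi$, and then use \eqref{eq:char1}:
\[
\|T^{2N}\psi\|_3\lesssim r^N\|\psi\|_3+\max_{N\le k\le2N}|m(T^k\psi)|
\lesssim\big(r^M+e^{-M\sigma_0^2/8}+|s|+Ms^2\big)\|\psi\|_3 .
\]
The implied constants do not depend on $M$. Choose $M$ large and then $s_0>0$ small, so that $\|T^{2N}\|_{\cB_3,\cB_3}\le\frac12$ for $0<|s|\le s_0$. Since the powers of $T$ are uniformly bounded, $\|T^n\|_{\cB_3,\cB_3}\lesssim2^{-ns^2/(4M)}$. This proves the claim for $|s|\le s_0$.

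For $s_0\le|s|\le K$, apply Lemma \ref{lem:stab} with $V=\cB=\cC$ and $\varepsilon=\frac12$. It shows that $\|\cL_{\theta,it}^n\|_{\cC,\cC}$ decays exponentially, uniformly for $(\theta,t)$ near $(0,s)$. Finitely many such neighbourhoods cover the compact set $\{0\}\times\{s_0\le|s|\le K\}$.
\end{proof}

\subsection{The expansion of the distribution function}

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{a1}--\ref{a4} hold. Then $\sigma_0>0$ and, with
\[
P_\mu(x)=\frac{\gamma_0}{6\sigma_0^3}(1-x^2)-\frac{b_0(\mu)}{\sigma_0},
\]
we have
\begin{equation}\label{eq:main}
\sup_{\mu\in\Omega,\,x\in\R}\left|\Prob_\mu\Big(\frac{S_{\theta,n}-nA_\theta}{\sigma_\theta\sqrt n}\le x\Big)-\fN(x)-\frac{P_\mu(x)}{\sqrt n}\fn(x)\right|=o(n^{-1/2})
\end{equation}
as $\theta\to0$ and $n\to\infty$ jointly.
\end{thm}

\begin{proof}
By Corollary \ref{cor:var} and Lemma \ref{lem:cont}, $\sigma_\theta\ge\sigma_0/2>0$ for small $\theta$. Let $F$ be the distribution function in \eqref{eq:main}, and put
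\[
\beta=\E_\mu\bar S_n,\qquad Q(x)=\frac{\gamma_\theta}{6\sigma_\theta^3}(1-x^2)-\frac{\beta}{\sigma_\theta},\qquad G=\fN+\frac{Q\,\fn}{\sqrt n}.
\]
By Lemma \ref{lem:cont} and \eqref{eq:mean}, the coefficients of $Q$ are bounded and converge to those of $P_\mu$, uniformly in $\mu$. So it suffices to show that $\sup|F-G|=o(n^{-1/2})$ uniformly in $\mu$.

Substitute $t=s\sigma_\theta\sqrt n$, and write $y=-n\gamma_\theta s^3/6\in\R$. Then
\[
\widehat F(t)=\E_\mu e^{is\bar S_n},\qquad
\widehat G(t)=e^{-n\sigma_\theta^2s^2/2}(1+iy+is\beta),\qquad
\lambda^n=e^{-n\sigma_\theta^2s^2/2}e^{iy}.
\]
For $|s|\le n^{-2/5}$, \eqref{eq:char2} gives
\[
|\widehat F(t)-\widehat G(t)|\lesssim s^2+ns^4+e^{-n\sigma_\theta^2s^2/2}(y^2+|sy|)\lesssim s^2+ns^4.
\]
The integral of this bound against $ds/|s|$ over $|s|\le n^{-2/5}$ is $O(n^{-3/5})$.

Fix $K\ge1$, and let $|\theta|\le\delta_K$. On $n^{-2/5}\le|s|\le K$ we have $ns^2\ge n^{1/5}$. By Lemma \ref{lem:decay} and the formula for $\widehat G$, both $\widehat F(t)$ and $\widehat G(t)$ are uniformly smaller than any power of $1/n$ on this range. Since $|G'|\lesssim1$, inequality \eqref{eq:esseen} with $\tau=K\sigma_\theta\sqrt n$ yields
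\[
\limsup_{\theta\to0,\ n\to\infty}\ \sqrt n\sup_{\mu,x}|F(x)-G(x)|\le\frac CK,
\]
with $C$ independent of $K$. Let $K\to\infty$.
\end{proof}

\begin{rem}
As in \cite{FZ}, the polynomial depends on $\mu$ through $b_0(\mu)=\lim\E_\mu\bar S_{0,n}$. The sign of this term is misprinted there: a positive bias lowers the distribution function.
\end{rem}

\begin{rem}\label{rem:E}
Under (A)--(D), Corollary \ref{cor:var} gives $\sigma_0>0$ and $\operatorname{Var}_m(S_{0,n})=n\sigma_0^2+O(1)$. So $\|S_{0,n}\|_{L^2}\to\infty$, and the second half of (E) cannot hold. The only purpose of (E) in \cite{FZ} is to ensure that $\sigma_0>0$.
\end{rem}

\begin{rem}
We used Assumption \ref{a4} only to show that $\E_\mu e^{isS_{\theta,n}}$ decays exponentially, uniformly for $\mu\in\Omega$, small $\theta$, and $s$ in compact subsets of $\R\setminus\{0\}$. So the theorem holds whenever this bound does. The same bound is used in \cite{FZ}, where it is derived from the continuity of $\|\cL_{\theta,is}^n\|_{\cX_0,\wB}$. That step is valid when $\cX_0=\wB$, but in general this mixed norm is not submultiplicative.
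\end{rem}

\section{Examples}\label{sec:ex}

This section is not needed for the proof. It shows that (A)--(D), together with either half of Assumption \ref{a4}, do not imply \eqref{eq:main} for any quadratic polynomials $P_\mu$. In both examples $h_0$ is not cohomologous to a constant, since $\sigma_0^2=1/12$.

Let $I=[-\frac12,\frac12]$ and $\chi(s)=\int_Ie^{isy}dy=\frac{2}{s}\sin\frac s2$. By the local limit theorem \cite[Chapter VII]{Pe}, the density of a sum of $n$ independent uniform variables on $I$ is $\lesssim n^{-1/2}$ on $\R$ and $\gtrsim n^{-1/2}$ on $I$. Suppose that, along a sequence with $\theta\to0$ and $n\to\infty$, we have $A_\theta=0$ and $\sigma_\theta^2=1/12$, that $S=S_{\theta,n}$ is such a sum under $m$, and that $\Omega$ contains the measure $\mu$ with density
\begin{equation}\label{eq:bad}
\rho_\mu=1+w(S)\sin(2\pi S),\qquad w\text{ even},\quad|w|\le1,\quad w\ge\tfrac12\text{ on }I.
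\end{equation}
This is a probability density by symmetry, and
\[
\Prob_\mu(0<S\le\tfrac12)-\Prob_\mu(-\tfrac12<S\le0)=\E_m\big[w(S)\,|\sin2\pi S|\,;\,S\in I\big]\gtrsim n^{-1/2}.
\]
This contradicts \eqref{eq:main}. Indeed, \eqref{eq:main} forces the coefficients of $P_\mu/\sqrt n$ to be bounded, so $\fN+P_\mu\fn/\sqrt n$ has a bounded second derivative. Its second difference with step $O(n^{-1/2})$ is then $O(1/n)$, and the left side above would be $o(n^{-1/2})$.

\subsection{Non-arithmeticity on too small a space}

Let $X=I^{\{0,1,2,\dots\}}$ with product Lebesgue measure. For all $\theta$, let $g_\theta$ be the shift and $h_\theta(x)=x_0$. Let $\cX_0$ consist of the $L^2$ functions of $x_0$. Let all later spaces, including $\cC$ and $\wB$, be the closed span in $L^2$ of the functions
\[
f(x_0)e^{\pm2\pi i(x_1+\dots+x_k)},\qquad f\in L^2(I),\ k\ge0.
\]
The operator $\cL_{0,is}$ sends such a function to $m(e^{ish_0}f)\,e^{\pm2\pi i(x_0+\dots+x_{k-1})}$. So it preserves both spaces, and $\cL_0^2=m(\cdot)\one$ on both. It contracts $L^2$, so every Doeblin--Fortet inequality holds. It is analytic in $s$, since $H_0$ is bounded on both spaces. On $\cX_0$, its spectral radius is $|\chi(s)|<1$ for $s\ne0$.

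Thus (A)--(D) and Assumption \ref{a4}(2) hold. But the densities \eqref{eq:bad} with $w=1$ are bounded in $\cC$, so the expansion fails.

\subsection{No Doeblin--Fortet inequality away from zero}

Let $X$ be a countable power of $I$ with product Lebesgue measure. Call its coordinates $y$, $u$, $(x_{j,k})_{j,k\ge1}$ and $(\xi_l)_{l\ge1}$, and let $h_\theta=y$.

Let $G_0:X\to X$ be a map whose output coordinates are distinct $\xi_l$'s. For $j\ge1$, define $G_j$ in the same way, except that the new $y$ is $x_{j,1}$ and the new $x_{j,k}$ is $x_{j,k+1}$ for every $k$. Put $g_0=G_0$ and $p(\theta)=\sin^2(\pi/\theta)$. For $\frac1{j+1}<|\theta|\le\frac1j$, let $g_\theta=G_j$ on $\{u+\frac12<p(\theta)\}$ and $g_\theta=G_0$ elsewhere. All these maps preserve $m$. If $\psi$ does not involve $u$ or the $\xi_l$, then
\[
\cL_0\psi=m(\psi)\one,\qquad\cL_\theta\psi=p(\theta)\cL_{G_j}\psi+(1-p(\theta))m(\psi)\one,
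\]
where $\cL_{G_j}$ is the transfer operator of $G_j$.

Let $W=\{t\in\R:||t|-2\pi|\le1\}$. For a bounded Borel function $f$ on $I\times W$ and $0\le k\le j$, put
\[
[f]_{j,k}=\int_Wf(y,t)\,e^{it(x_{j,1}+\dots+x_{j,k})}\,dt.
\]
Let $\cB$ be the space of sums $\sum_{j\ge1}\sum_{k=0}^j[f_{j,k}]_{j,k}$ with $\sum2^{j-k}\|f_{j,k}\|_\infty<\infty$, normed by the infimum of this quantity over all representations. It is a quotient of a weighted $\ell^1$-sum of Banach spaces, so it is complete. It contains $\one$ and embeds in $L^\infty$. Take $\cX_0=\cX_3^{(+)}=\cC=\cB$ and $\wB=L^2$. The operators $H_\theta=H_0$ are bounded on $\cB$, so (D) holds.

The operator $\cL_{G_j}(e^{isy}\,\cdot)$ sends $[f]_{l,k}$ to the constant $m(e^{isy}[f]_{l,k})$ if $l\ne j$ or $k=0$. Otherwise it sends $[f]_{j,k}$ to $[f']_{j,k-1}$, where
\begin{equation}\label{eq:step}
f'(y,t)=e^{ity}\int_Ie^{isy'}f(y',t)\,dy'.
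\end{equation}
So $\cL_{\theta,is}=\cL_\theta e^{isH_0}$ is uniformly bounded on $\cB$ and analytic in $s$, which gives (B).

By Plancherel's theorem and the upper bound on densities,
\[
\|[f]_{j,k}\|_{L^2}\lesssim(k+1)^{-1/4}\|f\|_\infty\le(j+1)^{-1/4}\,2^{j-k}\|f\|_\infty.
\]
Hence $\|\cL_{G_j}-\cL_0\|_{\cB,L^2}\lesssim j^{-1/4}$. Since $p$ vanishes at each $\pm1/j$, the continuity in (A) follows.

Iterating \eqref{eq:step}, we see that $\cL_{\theta,is}^n\psi$ is a constant plus a function $\psi_n$, where
\[
\|\psi_n\|_\cB\le2^n\sup_{t\in W}|\chi(s+t)|^{n-1}\|\psi\|_\cB,\qquad\psi_n=0\ \text{ for }n>j.
\]
The constant has modulus at most $\|\psi\|_{L^2}+\|\psi_n\|_{L^2}$. For $|s|\le1$ and $t\in W$ we have $|\chi(s+t)|\le1/(\pi-1)<\frac12$. This gives $\DF(\cB,0)$ and completes (A). A power of $\cL_{\theta,is}$ maps $\cB$ into the constants, on which $\cL_{\theta,is}$ acts by $\chi(s)$. So the spectral radius is $|\chi(s)|$, and (C) and Assumption \ref{a4}(1) hold.

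Finally, take $\theta=1/(j+\frac12)$ and $n=j+1$. Then $g_\theta=G_j$ almost everywhere, and $S=y+x_{j,1}+\dots+x_{j,j}$. With $f(y,t)=\operatorname{sgn}(t)e^{ity}/(4i)$,
\[
\one+[f]_{j,j}=1+\frac{\sin S}{S}\sin(2\pi S).
\]
These densities have the form \eqref{eq:bad} and are bounded in $\cB$, so the expansion fails.

\part{The Bootstrap}\label{part:2}

\section{Asymptotic Accuracy of the Bootstrap}

In \cite[Section 7]{FZ}, the true system is $(g_0,h_0,\mu)$. Given data of size $n$, the bootstrap uses an estimated system $(g_{\theta_n},h_{\theta_n},\mu_n)$ with $\theta_n\to0$. The following corollary applies to every data sequence for which its hypotheses hold. It therefore gives the almost sure accuracy of the pivoted and the non-pivoted bootstrap.

\begin{cor}
Suppose that Assumptions \ref{a1}--\ref{a4} hold, that $\theta_n\to0$, and that $\rho_{\mu_n}\to\rho_\mu$ in $\cC$. Then
\begin{align*}
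\sup_x\big|\Prob_\mu(\bar S_{0,n}\le x\sigma_0\sqrt n)-\Prob_{\mu_n}(\bar S_{\theta_n,n}\le x\sigma_{\theta_n}\sqrt n)\big|&=o(n^{-1/2}),\\
\sup_x\big|\Prob_\mu(\bar S_{0,n}\le x\sqrt n)-\Prob_{\mu_n}(\bar S_{\theta_n,n}\le x\sqrt n)\big|&=O(|\sigma_{\theta_n}-\sigma_0|)+o(n^{-1/2}).
\end{align*}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $\Omega=\{m,\mu,\mu_1,\mu_2,\dots\}$. Since $|b_0(\mu_n)-b_0(\mu)|\lesssim\|\rho_{\mu_n}-\rho_\mu\|_\cC$, both probabilities in the first line equal $\mathcal E_n(x)+o(n^{-1/2})$, where $\mathcal E_n=\fN+P_\mu\fn/\sqrt n$. For the second line, note that $|\mathcal E_n(x/\sigma_0)-\mathcal E_n(x/\sigma_{\theta_n})|\lesssim|\sigma_{\theta_n}-\sigma_0|$, because $x\mathcal E_n'(x)$ is uniformly bounded.
\end{proof}

\begin{thebibliography}{GNS}
\bibitem[DM]{DM} S. Datta and W. P. McCormick, \emph{Some continuous Edgeworth expansions for Markov chains with applications to bootstrap}, J. Multivariate Anal. 52 (1995).
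\bibitem[Ef]{Ef} B. Efron, \emph{Bootstrap methods: another look at the jackknife}, Ann. Statist. 7 (1979).
\bibitem[Es]{Es} C.-G. Esseen, \emph{Fourier analysis of distribution functions}, Acta Math. 77 (1945).
\bibitem[FL]{FL} K. Fernando and C. Liverani, \emph{Edgeworth expansions for weakly dependent random variables}, arXiv:1803.07667.
\bibitem[FP]{FP} K. Fernando and F. P\`ene, \emph{Expansions in the local and the central limit theorems for dynamical systems}, arXiv:2008.08726.
\bibitem[FZ]{FZ} K. Fernando and N. Zou, \emph{The bootstrap for dynamical systems}, arXiv:2108.08461v1.
\bibitem[Fe]{Fe} D. Ferr\'e, \emph{Parametric first-order Edgeworth expansion for Markov additive functionals. Application to $M$-estimations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015).
\bibitem[GNS]{GNS} S. Galatolo, I. Nisoli and B. Saussol, \emph{An elementary way to rigorously estimate convergence to equilibrium and escape rates}, arXiv:1404.7113.
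\bibitem[GH]{GH} Y. Guivarc'h and J. Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. Henri Poincar\'e Probab. Stat. 24 (1988).
\bibitem[HW]{HW} Y. Hafouta and B. Williams, \emph{Berry--Esseen theorems, LLT, Edgeworth expansions, and large deviations for locally stationary Markov chains}, arXiv:2609.33435.
\bibitem[Ha]{Ha} P. Hall, \emph{The Bootstrap and Edgeworth Expansion}, Springer, 1992.
\bibitem[HLP]{HLP} L. Herv\'e, J. Ledoux and V. Patilea, \emph{A uniform Berry--Esseen theorem on $M$-estimators for geometrically ergodic Markov chains}, arXiv:1205.2947.
\bibitem[HP]{HP} L. Herv\'e and F. P\`ene, \emph{The Nagaev--Guivarc'h method via the Keller--Liverani theorem}, Bull. Soc. Math. France 138 (2010).
\bibitem[JWZ]{JWZ} M. Jirak, W. B. Wu and O. Zhao, \emph{Sharp connections between Berry--Esseen characteristics and Edgeworth expansions for stationary processes}, Trans. Amer. Math. Soc. 374 (2021).
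\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.
\bibitem[KL]{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).
\bibitem[KM]{KM} I. Kontoyiannis and S. Meyn, \emph{Spectral theory and limit theorems for geometrically ergodic Markov processes}, arXiv:math/0209200.
\bibitem[Na]{Na} S. V. Nagaev, \emph{Some limit theorems for stationary Markov chains}, Theory Probab. Appl. 2 (1957).
\bibitem[PSV]{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.
\bibitem[Pe]{Pe} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\end{thebibliography}

\end{document}
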